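\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
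\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}

\title[Completeness of Kudla's matching principle]{Quadratic lattices and the completeness of Kudla's matching principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E08, 11F27, 11G18}

\begin{abstract}
We determine all linear relations among the average representation numbers of genera of definite quadratic lattices, in every rank, degree and level, over any totally real field. They are spanned by inclusion--exclusion relations at one prime and explicit matching identities at two primes. One of the latter is the identity of Du and Yang for Eichler orders. We prove a parallel theorem for volumes of special cycles on Shimura varieties, and count the independent genera of each level.
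\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In this paper, we find all linear identities among the average representation numbers of genera of definite quadratic lattices of a given rank.

Our starting point is a theorem of Du and Yang \cite[Theorem 1.1]{DY}, proved by Kudla's matching principle \cite[Section 4]{Ku}. Let $\OO_D(N)$ be an Eichler order of conductor $N$ in the quaternion algebra $B(D)$ of discriminant $D$ over $\Q$. If $B(D)$ is definite, write $r_{D,N}(t)$ for the average number of representations of $t$ by the genus of $\OO_D(N)$. Suppose now that $D$ has an even number of prime factors, that $Dpq$ is square-free with $p,q$ prime, and that $(N,Dpq)=1$. Their theorem says that
\begin{equation}\label{eq:DY}
-\frac{2}{q-1}r_{Dp,N}(t)+\frac{q+1}{q-1}r_{Dp,Nq}(t)
=-\frac{2}{p-1}r_{Dq,N}(t)+\frac{p+1}{p-1}r_{Dq,Np}(t).
\end{equation}
We replace the orders by arbitrary lattices and the number $t$ by a quadratic form. We then extend (\ref{eq:DY}) to a list of identities, and show that the list is complete.

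Let $F$ be a totally real field with ring of integers $\OO$, and fix $1\le n\le m$. A lattice over $\OO$ or $\OO_\p$ is a finitely generated module $L$ spanning a nondegenerate quadratic space $(V,Q)$. It need not be free or integral. Put $(x,y)=Q(x+y)-Q(x)-Q(y)$, let $L^\sharp$ be the dual lattice, and put $Q[x]=\frac12((x_i,x_j))$ for $x\in V^n$. If $V\cong\langle a_1,\dots,a_m\rangle$, the determinant of $L$ means the square class of $\prod a_i$. Over $\OO_\p$, its Hasse invariant is $\epsilon(L)=\prod_{i<j}(a_i,a_j)_\p$.

We call an $\OO$-lattice $L$ \emph{definite} if $V$ is totally positive definite. For such an $L$ of rank $m$, and for totally positive definite $T\in\Sym_n(F)$, let
$$
r(L;T)=\bigg(\sum_{L_1\in\gen(L)}\frac1{|O(L_1)|}\bigg)^{-1}\sum_{L_1\in\gen(L)}\frac{|\{x\in L_1^n:\,Q[x]=T\}|}{|O(L_1)|}.
$$
We write $r(L)$ for this function of $T$. A definite genus of totally positive determinant $\delta$ is the same as a family of local isometry classes $[L_\p]$ of determinant $\delta$, almost all self-dual, with $\prod_\p\epsilon(L_\p)=1$ \cite[72:1, 81:14]{OM}. We extend $r$ multilinearly in the $[L_\p]$. The symbols $L^\p$ and $L^{\p\q}$ denote the components away from $\p$ and away from $\p,\q$.

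The identities are built from two kinds of formal sums of $\OO_\p$-lattices of rank $m$. Let $\mu$ be the M\"obius function of finite $\OO_\p$-modules. Its value is $(-1)^i(\norm\p)^{i(i-1)/2}$ on $(\OO/\p)^i$ and $0$ on all other modules. The first kind is
\begin{equation}\label{eq:beta}
\beta=\sum_{L'\subset M\subset L}\mu(L/M)[M],\qquad\text{where } L/L'\cong(\OO/\p)^{n+1}.
\end{equation}
For the second kind, let $\pi$ be a uniformizer, let $H(c)$ be $\OO_\p^2$ with the form $cxy$, and let $H=H(1)$. A \emph{standard lattice of depth $k$ and index $i$} is a lattice
$$
W=\{x\in U:\,Q(x)\in\p^k\}\perp H(\pi^k)^a\perp H(\pi^{k+1})^i,\qquad U\text{ an anisotropic space or }0.
$$
In rank $u\ge1$ there are exactly $u$ standard lattices of given depth and determinant. They are distinguished by the number
$$
\tau(W)=\epsilon(W)[W^\sharp:W]^{-1/2},
$$
where the bracket denotes a ratio of volumes. Now take any lattice $A$ of rank $d$, $0\le d\le n$, and an integer $k$ with
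\begin{equation}\label{eq:deep}
\p^kA^\sharp\subset4\p A.
\end{equation}
Let $J$ be a set of $n-d+2$ standard lattices of depth $k$ and rank $m-d$, all of the same determinant. Such a set exists precisely when $m\ge n+2$. Put
\begin{equation}\label{eq:rho}
\rho=\sum_{W\in J}\frac{[A;W]}{\tau(W)^d\prod_{W'\in J\setminus\{W\}}(\tau(W)-\tau(W'))},\qquad
[A;W]=\sum_{\p A\subset M\subset A}\mu(A/M)[M\perp W].
\end{equation}
We write $\rho=\rho^+-\rho^-$, where $\rho^\pm$ involves only lattices of Hasse invariant $\pm1$. Our main result is proved in Section \ref{sect:definite}.

\begin{theorem}\label{theo:main}
Let $F$ be any totally real field and let $1\le n\le m$. The following identities hold whenever the families occurring in them are definite genera.

(1) \quad For every prime $\p$ and every sum $\beta$ of the form (\ref{eq:beta}) at $\p$,
$$
r(\beta\otimes L^\p)=0.
$$

(2) \quad For all primes $\p\ne\q$, all sums $\rho$ at $\p$ and $\sigma$ at $\q$ of the form (\ref{eq:rho}), and $e=\pm$,
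$$
r(\rho^+\otimes\sigma^{e}\otimes L^{\p\q})=r(\rho^-\otimes\sigma^{-e}\otimes L^{\p\q}).
$$
Conversely, every linear relation among the functions $r(L)$, with $L$ running over the definite genera of rank $m$, is a linear combination of the relations (1) and (2). It is enough to use one $k$ satisfying (\ref{eq:deep}) for each $A$.
\end{theorem}

Primes above $2$ are allowed. The identity (\ref{eq:DY}) is an instance of (2) with $F=\Q$, $m=4$, $n=1$ and $A=0$. The relations (1) never leave one quadratic space, so relations linking different spaces require $m\ge n+2$.

We remark on earlier work. Du proved ternary analogues of (\ref{eq:DY}) in \cite{Du1}, and gave closed formulas for $r_{D,N}(t)$ in \cite{Du2}. In higher degree, the closest work is that of Katsurada and Schulze-Pillot \cite{KS}. For odd prime level, non-trivial character, even rank and $n\le m/2-1$, they show that any $n+1$ genera give a basis of the space of Eisenstein series, and they connect this with Kudla's principle. Their key step is the polynomial behaviour of local densities in a family of standard lattices, which Proposition \ref{prop:gauss} extends. B\"ocherer, Hironaka and Sato \cite{BHS} study linear independence of local densities and its consequences for genus theta series. Walling \cite{Wa} writes genus theta series in terms of Eisenstein series. The existence of matching Schwartz functions is governed by theorems of Rallis \cite{Ra} and of Kudla and Rallis \cite{KR}. What is new here is an explicit and complete list of relations, with no restriction on the lattices.

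As in \cite{DY}, indefinite spaces lead to geometry. Fix a real place $v_0$. We call $L$ \emph{indefinite} if $V$ has signature $(m-2,2)$ at $v_0$ and is positive definite at the other real places. Such genera correspond to the families with $\prod_\p\epsilon(L_\p)=-1$. For $m\ge n+2$, let $X_L$ be the Shimura variety of $L$, let $Z_L(T)$ be its special cycle of codimension $n$, and let $\Omega$ be the Chern form of the dual of the tautological line bundle (see Section \ref{sect:Shimura}). Define
\begin{equation}\label{eq:volume}
r(L;T)=\bigg(\int_{X_L}\Omega^{m-2}\bigg)^{-1}\int_{Z_L(T)}\Omega^{m-n-2}.
\end{equation}
We do not assume that $X_L$ is compact. The next two theorems are proved in Section \ref{sect:Shimura}.

\begin{theorem}\label{theo:Shimura}
Let $m\ge n+2$. For every prime $\p$, and all $\beta$ and $\rho$ at $\p$ as in (\ref{eq:beta}) and (\ref{eq:rho}), one has
$$
r(\beta\otimes L^\p)=0,\qquad r(\rho^+\otimes L^\p)=r(\rho^-\otimes L^\p),
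$$
where the families occurring are definite or indefinite genera. These identities span all linear relations among the functions $r(L)$, with $L$ running over the definite and indefinite genera of rank $m$.
\end{theorem}

Write $r_{D,N}=r(\OO_D(N))$ for either signature of $B(D)$. If $n=1$ and $B(D)$ is indefinite, this is the normalized degree $r'_{D,N}$ of a Hecke correspondence from \cite{DY}, with $x$ and $-x$ counted separately as in \cite{Du2}. So Theorem \ref{theo:Shimura} contains the other three identities of \cite{DY}, and their extension to $D=1$ in \cite{Du2}. In higher degree, we obtain the following.

\begin{theorem}\label{theo:quaternion}
(1) \quad Let $D\ge1$ be square-free, let $N$ be prime to $D$, and let $p\nmid DN$ be a prime. For every positive definite $T\in\Sym_2(\Q)$,
$$
r_{Dp,N}(T)=\frac{2r_{D,N}(T)-(p+1)^2r_{D,Np}(T)+2p^2r_{D,N}(T/p)}{(p-1)^2}.
$$
In particular, if $s^p_{D,N}(T)$ denotes the right-hand side, then $s^q_{Dp,N}(T)=s^p_{Dq,N}(T)$ under the hypotheses of (\ref{eq:DY}). This last identity involves only definite algebras.

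(2) \quad For $n=3$ and $n=4$ there is no analogue of (\ref{eq:DY}). The spaces spanned by the $r(L)$, $L\subset B(D)$, for the various definite algebras $B(D)$, are linearly independent.
\end{theorem}

Finally, we count the independent genera of a given level. A lattice has \emph{level dividing} a nonzero ideal $\n$ if $Q(L)$ and $\n Q(L^\sharp)$ are integral. Fix a totally positive $\delta$. Assume that every $\OO_\p$ carries a lattice of rank $m$, determinant $\delta$ and level dividing $\n$, since otherwise there is nothing to count. Let $g(\n)$ be the number of definite genera with these invariants, and let $\Theta(\n)$ be the span of their functions $r(L)$. For $m\ge n+2$, let $h(\n)$ be the number of indefinite genera with these invariants such that $H^{m-n-1}$ is an orthogonal summand of $L_\p$ for all $\p\mid\n$.

\begin{theorem}\label{theo:level}
One has
$$
\dim\Theta(\n)=\begin{cases}
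g(\n)&\text{if }m=n,\\
\sum_{\mathfrak a^2\mid\n}\mu(\mathfrak a)\,g(\n\mathfrak a^{-2})&\text{if }m=n+1,\\
\prod_{\p\mid\n}c_\p-h(\n)&\text{if }m\ge n+2.
\end{cases}
$$
Here $\mu(\mathfrak a)$ is the M\"obius function of ideals. For $\p^l\,\|\,\n$, the integer $c_\p$ is the number of regular double cosets in $P(F_\p)\backslash\Sp_{2n}(F_\p)/K_0(\p^l)$, as defined in Section \ref{sect:definite}. If $\p\nmid2$, it is the coefficient of $z^n$ in $(1+z)^{l-1}(1-z)^{-l-1}$.
\end{theorem}

Note that $h(\n)=0$ if $\n\ne\OO$ and $m>2n+2$. For $\p\mid2$ we do not evaluate the finite count $c_\p$ in closed form.

The plan of the paper is the following. Section \ref{sect:Kudla} gives Kudla's principle for lattices and its converse. In Section \ref{sect:matching}, we construct local matchings and prove that there are no others. Section \ref{sect:definite} treats definite lattices and contains the proofs of Theorems \ref{theo:main} and \ref{theo:level}. In Section \ref{sect:Shimura}, we compute the volumes (\ref{eq:volume}) and deduce Theorems \ref{theo:Shimura} and \ref{theo:quaternion}.

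\section{Preliminaries and the converse of Kudla's matching principle}\label{sect:Kudla}

Let $L$ be an $\OO_\p$-lattice in $V$, and let $\psi$ be a character of $F_\p$ of conductor $\OO_\p$. Let $\alpha_n(L)$ be the image of the Haar probability measure of $L^n$ under $x\mapsto Q[x]$. It is a compactly supported measure on $\Sym_n(F_\p)$, with Fourier transform
$$
\GG_L(X)=\frac1{\vol(L^n)}\int_{L^n}\psi(\tr(XQ[x]))\,dx,\qquad X\in\Sym_n(F_\p).
$$
Let $dx$ be self-dual with respect to $\psi((x,y))$. For a Schwartz function $\varphi\in S(V^n)$, let $\lambda(\varphi)$ be the image of $\epsilon(V)^n\varphi\,dx$ under $x\mapsto Q[x]$. With $\varphi_L=\cha(L^n)$, put
$$
\lambda(L)=\lambda(\varphi_L)=\tau(L)^n\alpha_n(L),\qquad \tau(L)=\epsilon(L)[L^\sharp:L]^{-1/2}.
$$
Let $\omega$ be the Weil representation of the metaplectic cover of $\Sp_{2n}(F_\p)$ on $S(V^n)$. The Fourier transform of $\lambda(\varphi)$ is the restriction of the section $g\mapsto\omega(g)\varphi(0)$ to the open Bruhat cell, up to a constant depending only on $m$, $n$ and $\det V$. Hence, for fixed dimension and determinant, the measures $\lambda(\varphi)$ satisfy the same linear relations as these sections. In particular, $\varphi$ and $\varphi'$ match in the sense of \cite{Ku} exactly when $\lambda(\varphi)=\lambda(\varphi')$.

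The map $x\mapsto Q[x]$ is submersive over nonsingular matrices. So $\lambda(L)$ has a locally constant density $\lambda(L)(T)$ there, which is nonzero if and only if $L$ represents $T$. We normalize it by giving volume one to the half-integral matrices.

\begin{theorem}[Siegel \cite{Si}; see \cite{We2} for the adelic form]\label{theo:Siegel}
Let $m\ge n+2$. There is a constant $C(T)>0$, depending only on $F$, $m$ and $T$, such that for every definite $L$ of rank $m$
\begin{equation}\label{eq:Siegel}
r(L;T)=C(T)\prod_\p\lambda(L_\p)(T).
\end{equation}
The product is taken in order of increasing norm.
\end{theorem}

Call a finite set $S$ of primes \emph{large} for a collection of lattices if it contains the primes above $2$ and all the lattices are self-dual outside $S$. Put $F_S=\prod_{\p\in S}F_\p$ and $\lambda_S(L)=\bigotimes_{\p\in S}\lambda(L_\p)$.

\begin{lemma}\label{lem:limit}
Let $L$ be definite, let $S$ be large for $L$, and let $f$ be a locally constant function on $\Sym_n(F_S)$. Then
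\begin{equation}\label{eq:limit}
\lim_{t\to0^+}t^{mn[F:\Q]/2}\sum_Tr(L;T)f(T)e^{-t\Tr_{F/\Q}\tr T}=c\int f\,d\lambda_S(L),
\end{equation}
where $c>0$ depends only on $F$, $m$ and $n$.
\end{lemma}

\begin{proof}
Take $L_1\in\gen(L)$ and consider $\sum_{x\in L_1^n}f(Q[x])\exp(-t\Tr_{F/\Q}\tr Q[x])$. The function $f(Q[x])$ is periodic on $L_1^n$, and its mean is the integral of $f$ against $\bigotimes_{\p\in S}\alpha_n(L_\p)$. The covolume of $L_1^n$ in $(V\otimes_\Q\R)^n$ is a constant times $\prod_{\p\in S}\tau(L_\p)^{-n}$, because $\prod_{\p\in S}\epsilon(L_\p)=1$. So, after multiplication by $t^{mn[F:\Q]/2}$, this Riemann sum tends to the right-hand side of (\ref{eq:limit}). Since $n\le m$, the $x$ with $Q[x]$ singular lie in a closed cone of measure zero, and do not contribute to the limit. Now average over $L_1$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $L$ run over finitely many definite genera of rank $m$, and let $S$ be large for them. If $\sum c_Lr(L)=0$, then
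\begin{equation}\label{eq:tensor}
\Lambda_\delta:=\sum_{\det L=\delta}c_L\lambda_S(L)=0\qquad\text{for every }\delta\in F^\times/F^{\times2}.
\end{equation}
If $m\ge n+2$, then (\ref{eq:tensor}) implies $\sum c_Lr(L)=0$.
\end{proposition}

\begin{proof}
The last assertion is Kudla's principle. It follows from (\ref{eq:Siegel}), since for $\q\notin S$ the class of $L_\q$ depends only on $\delta$. Denote this class by $L_{\delta,\q}$.

For the first assertion, choose a finite set $S'$, disjoint from $S$, such that the classes $\delta$ which occur remain distinct in $F_{S'}^\times/F_{S'}^{\times2}$. Lemma \ref{lem:limit} for $S\cup S'$ gives
$$
\sum_\delta\Lambda_\delta\otimes\bigotimes_{\q\in S'}\lambda(L_{\delta,\q})=0.
$$
The two self-dual lattices of rank $m$ at $\q\in S'$ have linearly independent measures. Indeed, their Fourier transforms equal $1$ at $0$, and take opposite nonzero values at $\diag(\pi^{-1},0,\dots,0)$, by the evaluation of quadratic Gauss sums. Hence the tensors $\bigotimes_{\q\in S'}\lambda(L_{\delta,\q})$ are linearly independent, and (\ref{eq:tensor}) follows.
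\end{proof}

\section{Matchings on lattices}\label{sect:matching}

Until Section \ref{sect:global} we work at one prime and drop it from the notation. Thus $F$ is a $p$-adic field, with $p=2$ allowed, and $q=|\OO/\p|$. We do not assume $n\le m$ here. Let $\Gamma=\GL_n(\OO)$, and let $\OO x$ be the module generated by the components of $x\in V^n$. For a fixed dimension and determinant, $V^\pm$ is the space of Hasse invariant $\pm1$, if it exists.

\subsection{Inclusion and exclusion}
For lattices $L'\subset L$ in $V$, M\"obius inversion gives
\begin{equation}\label{eq:Moebius}
\cha\{x\in V^n:\,\OO x+L'=L\}=\sum_{L'\subset M\subset L}\mu(L/M)\varphi_M.
\end{equation}
This is the usual passage to primitive representations; compare \cite{Ki}.

\begin{lemma}\label{lem:Moebius}
(1) \quad Let $\varphi\in S(V^n)^\Gamma$ be invariant under translation by $L_0^n$. Then $\varphi$ is a linear combination of functions $\varphi_M$, each $M$ being contained in $\OO x+L_0$ for some $x$ with $\varphi(x)\ne0$.

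(2) \quad If $L/L'\cong(\OO/\p)^{n+1}$, then $\sum_{L'\subset M\subset L}\mu(L/M)\varphi_M=0$. These relations span all linear relations among the $\varphi_M$.
\end{lemma}

\begin{proof}
(1) \quad Two surjections from $\OO^n$ onto a finite module differ by an element of $\Gamma$. So $\varphi(x)$ depends only on $\OO x+L_0$, and we apply (\ref{eq:Moebius}).

(2) \quad The left-hand side of (\ref{eq:Moebius}) vanishes if $L/L'$ needs $n+1$ generators. Given any relation, choose a lattice $L_0$ contained in all its lattices. If $L/L_0$ needs more than $n$ generators, it has a quotient $L/L'\cong(\OO/\p)^{n+1}$. We may then replace $L$ by a combination of smaller lattices containing $L_0$. After finitely many steps, every $L/L_0$ is generated by $n$ elements. If the resulting relation is not trivial, take a maximal $L$ in it and evaluate at an $x$ with $\OO x+L_0=L$. Only $\varphi_L$ is nonzero there, a contradiction.
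\end{proof}

Let $\MM(V)$ be the complex vector space on the isometry classes of lattices in $V$, modulo the sums (\ref{eq:beta}). By the lemma, $[L]\mapsto\varphi_L$ identifies it with a space of coinvariants:
\begin{equation}\label{eq:coinv}
\MM(V)=(S(V^n)^\Gamma)_{O(V)}=S(V^n)_{O(V)\times\Gamma}.
\end{equation}
In particular, $\lambda$ is defined on $\MM(V)$. We put $\MM(V^\pm)=0$ if $V^\pm$ does not exist.

\subsection{Standard lattices}
Fix a depth $k$. A space of Witt index $a$ contains $a+1$ standard lattices $W_0,\dots,W_a$ up to isometry, numbered by their index, and $\tau(W_i)=q^{-i}\tau(W_0)$. The Witt indices of the two spaces of dimension $u\ge1$ and given determinant add up to $u-2$. If only one space exists, its Witt index is $u-1$. This gives the $u$ lattices of the introduction and shows that their numbers $\tau$ are distinct.

For $X\in\Sym_n(F)$, let $j(X)$ be the number of elementary divisors of $X$ that are not integral. It depends only on $X$ modulo $\Sym_n(\OO)$.

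\begin{proposition}\label{prop:gauss}
Let $W$ run over the standard lattices of depth $0$ with given rank and determinant. Then
$\GG(X):=\tau(W)^{j(X)}\GG_W(X)$ does not depend on $W$.
\end{proposition}

\begin{proof}
The expression is $\Gamma$-invariant in $X$, is multiplicative for block diagonal $X$, and equals $1$ for integral $X$. By the Jordan decomposition we may assume $X=\pi^{-b}X_0$ with $b\ge1$, $X_0\in\GL_s(\OO)$ and $s\in\{1,2\}$. Then $j(X)=s$.

Let $E(c)$ be the ring of integers of the unramified quadratic extension with $c$ times the norm form, and let $E=E(1)$. A unimodular hermitian form over this ring has an orthonormal basis. So for $\ord c\in\{0,1\}$ one finds
\begin{equation}\label{eq:HE}
\GG_{H(c)}(X)=q^{-s(b-\ord c)},\qquad\GG_{E(c)}(X)=(-q)^{-s(b-\ord c)}.
\end{equation}
Since $\GG_{W\perp W'}=\GG_W\GG_{W'}$, the first formula proves the claim for the lattices in one space. It remains to compare one lattice $W$ in one space with one lattice $W'$ in the other. After removing common hyperbolic summands, we may take $(W,W')$ to be one of the following pairs.
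\begin{enumerate}
\item[(a)] $H\perp H(\pi)$ and $E\perp E(\pi)$.
\item[(b)] $E$ and $E(\pi)$.
\item[(c)] $(\OO_K,c\norm_{K/F})$ and $(\OO_K,cv\norm_{K/F})$. Here $K/F$ is a ramified quadratic extension, $c$ and $v$ are units, and $v$ is not a norm.
\item[(d)] $\langle c\rangle\perp H(c')$ and $\langle\Delta c\rangle\perp E(c')$. Here $\{\ord c,\ord c'\}=\{0,1\}$, and $\Delta\in1+4\OO$ is a unit with $F(\sqrt\Delta)$ unramified of degree two.
\end{enumerate}
Cases (a) and (b) follow from (\ref{eq:HE}), as $\tau(W')/\tau(W)$ is $-1$ and $-q^{-1}$ respectively. In (c) and (d) we have $\tau(W')=-\tau(W)$, and we must show that
\begin{equation}\label{eq:sign}
\GG_{W'}(X)=(-1)^s\GG_W(X).
\end{equation}
The dual of $W^s$ for the form $\tr(XQ[x])$ is $(\pi^bW^\sharp)^s$. So if $\pi^bQ(W^\sharp)\subset\OO$, Weil's formula for Gauss integrals \cite{We1} gives
\begin{equation}\label{eq:Weil}
\GG_W(X)=\gamma(W\otimes X)\,[W:\pi^bW^\sharp]^{-s/2}.
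\end{equation}
Here the Weil index $\gamma$ is a character of the Witt group, equal to $-1$ on the anisotropic quaternary space. The Witt classes of $W$ and $W'$ differ by this space, which is isometric to all its scalings. Hence $\gamma(W'\otimes X)=(-1)^s\gamma(W\otimes X)$. This proves (\ref{eq:sign}) in case (c) for $b\ge f$, where $\p^f$ is the discriminant of $K/F$, and in case (d) for $b\ge\ord(4c)$.

Consider (c) with $1\le b<f$. Since $\p^f$ is also the conductor of $K/F$, we may choose $v\in1+\p^{f-1}$. Then $\GG_{W'}(X)=\GG_W(X)$, which settles $s=2$. The norm maps $\OO_K^\times$ onto $(\OO/\p^b)^\times$, and a uniformizer to a uniformizer. So the norms from $\OO_K$ are equidistributed modulo $\p^b$, and both sides of (\ref{eq:sign}) vanish for $s=1$.

Consider (d) with $1\le b<\ord(4c)$. Then $\GG_{\langle\Delta c\rangle}(X)=\GG_{\langle c\rangle}(X)$. By (\ref{eq:HE}), this proves (\ref{eq:sign}) unless $s=1$ and $t=b-\ord c$ is odd. In that case $1\le t<\ord4$, so $2cXxy\in\OO$ for all $x\in\OO$ and $y\in\p^{(t-1)/2}$. Translation by $y$ therefore multiplies $\int_\OO\psi(cXx^2)\,dx$ by $\psi(cXy^2)$. The residue characteristic is $2$, so $cXy^2$ runs over all of $\p^{-1}/\OO$. Hence the integral is zero, and so are both sides of (\ref{eq:sign}).
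\end{proof}

\begin{corollary}\label{cor:germ}
Let $n\ge0$ and $\nu=\sum c_W\alpha_n(W)$, where $W$ runs over the standard lattices of given depth, rank and determinant. The following are equivalent.

(1) \quad $\sum c_W\tau(W)^{-j}=0$ for $0\le j\le n$.

(2) \quad $\nu=0$.

(3) \quad $\nu$ vanishes on a neighbourhood of $0$.
\end{corollary}

\begin{proof}
Scaling the forms multiplies all the $\tau(W)$ by the same number, so we may assume the depth is $0$. The Fourier transform of $\nu$ is then $\hat\nu(X)=\GG(X)P(j(X))$, where $P(j)=\sum c_W\tau(W)^{-j}$. Thus (1) implies (2), which implies (3).

Assume (3). Then there is a $b\ge0$ such that $\hat\nu$ has mean zero on every coset of $\pi^{-b}\Sym_n(\OO)$. Suppose (1) fails, and let $j\le n$ be the largest integer with $P(j)\ne0$. Take $t$ very large and consider
$$
X=\begin{pmatrix}\pi^{-t}1_j+Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},\qquad Y\in\pi^{-b}\Sym_n(\OO).
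$$
Completing the square shows that $X$ is $\Gamma$-equivalent to $\diag(\pi^{-t}1_j,Y')$ with $Y'-Y_{22}$ integral. If $Y_{22}$ is not integral, then $j(X)>j$ and $\hat\nu(X)=0$. Otherwise $\hat\nu(X)=\GG(\pi^{-t}1_j)P(j)$, which is a nonzero constant by (\ref{eq:Weil}). So the mean over $Y$ is not zero, a contradiction.
\end{proof}

\subsection{All local matchings}
The next lemma replaces the uniqueness of Jordan decompositions, which fails at dyadic primes.

\begin{lemma}\label{lem:graph}
Let $A$ and $k$ satisfy (\ref{eq:deep}). Let $W$ be a free module of finite rank with a possibly degenerate quadratic form taking values in $\p^k$. Let $f\in\Hom(A,W)$ have graph $A_f$, and extend $f$ by zero on $W$. Then there is an isometry $g$ of $A\perp W$ with $gA=A_f$ and $g\equiv1+f\pmod\p$.
\end{lemma}

\begin{proof}
Define $f^*$ on $W$ by $(f^*w,a)=(w,fa)$. It maps $W$ into $\p^kA^\sharp\subset4\p A$. Extend it by zero on $A$. The endomorphism $s=f-f^*$ is skew-adjoint. Its square $s^2=-ff^*-f^*f$ lies in $4\p\End(A\perp W)$ and preserves $A$ and $W$. So the binomial series for $(1-s^2)^{-1/2}$ converges to a self-adjoint automorphism, congruent to $1$ modulo $\p$, which preserves $A$ and $W$ and commutes with $s$. Take $g=(1+s)(1-s^2)^{-1/2}$.
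\end{proof}

Let $A$ have rank $d\le n$, and let $T_A=Q[a]$ for a basis $a$ of $A$. Let $Y_A$ be the compact space of $\GL_{n-d}(\OO)$-classes of those $T'\in\Sym_{n-d}(F)$ whose quadratic form takes values in $\p^k$ on $\OO^{n-d}$. Define
$$
\iota_A:Y_A\to\Sym_n(F)/\Gamma,\qquad T'\mapsto\diag(T_A,T').
$$
We identify invariant measures on symmetric matrices with measures on the space of classes.

\begin{lemma}\label{lem:reduction}
Let $A$ and $k$ satisfy (\ref{eq:deep}).

(1) \quad The map $\iota_A$ is a homeomorphism onto its image.

(2) \quad Let $W$ be a lattice with $Q(W)\subset\p^k$. If $x=(y,w)\in A^n\times W^n$ and $\OO y=A$, then the class of $Q[x]$ lies in $\iota_A(Y_A)$. Moreover,
$$
\lambda([A;W])=c\,\tau(W)^n(\iota_A)_*\alpha_{n-d}(W),
$$
where $c\ne0$ depends only on $A$, $n$ and $\det W$.
\end{lemma}

\begin{proof}
(1) \quad By compactness it suffices to prove injectivity. Suppose $A\perp W=A'\perp W'$, where $A'\cong A$ and $W$, $W'$ are as in Lemma \ref{lem:graph}. Then $(W',A)\subset\p^k$, so the projection of $W'$ to $A$ lies in $\p A$. By Nakayama's lemma $A'$ projects onto $A$, and so $A'$ is a graph $A_f$. The isometry $g$ of Lemma \ref{lem:graph} maps $W=A^\perp$ to $W'=A_f^\perp$.

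(2) \quad By (\ref{eq:Moebius}), the Schwartz function of $[A;W]$ is the characteristic function of the set of these $x$. Fix $y$. Acting by $\Gamma$, which preserves the measure on $W^n$, we may assume $y=(a,0)$. Write $w=(w',w'')$ accordingly, fix $w'$, and define $f$ by $fa=w'$. With $g$ as in Lemma \ref{lem:graph}, the first $d$ components of $g^{-1}x$ form a basis of $A$. So $Q[x]$ is $\Gamma$-equivalent to $\diag(T_A,Q[hw''])$, where $h$ is $g^{-1}|_W$ followed by the projection to $W$. As $h\equiv1\pmod\p$, the vector $hw''$ is uniformly distributed in $W^{n-d}$. Now integrate over $y$ and $w'$, and note that $\tau(A\perp W)/\tau(W)$ depends only on $A$ and $\det W$.
\end{proof}

For each isometry class $A$ of rank at most $n$, choose one $k(A)$ satisfying (\ref{eq:deep}). In the symbol $[A;W]$, the lattice $W$ will now be standard of depth $k(A)$.

\begin{proposition}\label{prop:independence}
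Let $\xi=\sum c_{A,W}[A;W]$ be a finite sum in which all $A\perp W$ have the same rank and determinant. Then $\lambda(\xi)=0$ if and only if, for each $A$,
\begin{equation}\label{eq:Vandermonde}
\sum_Wc_{A,W}\tau(W)^j=0\qquad(\rank A\le j\le n).
\end{equation}
\end{proposition}

\begin{proof}
Put $\nu_A=\sum_Wc_{A,W}\tau(W)^n\alpha_{n-\rank A}(W)$. By Lemma \ref{lem:reduction}, $\lambda(\xi)$ is a combination of the measures $(\iota_A)_*\nu_A$ with nonzero coefficients. By Corollary \ref{cor:germ}, condition (\ref{eq:Vandermonde}) says that $\nu_A=0$. So it is sufficient.

Conversely, suppose $\lambda(\xi)=0$, and let $A$ have least rank among the lattices with $\nu_A\ne0$. Let $A'\not\cong A$ have rank at least that of $A$. The compact set $\iota_{A'}(Y_{A'})$ does not contain $\iota_A(0)$, since $\diag(T_{A'},T')\sim\diag(T_A,0)$ would force $T'=0$ and $A'\cong A$. So $(\iota_A)_*\nu_A$ vanishes near $\iota_A(0)$. By Lemma \ref{lem:reduction}(1), $\nu_A$ vanishes near $0$. Corollary \ref{cor:germ} then gives $\nu_A=0$, a contradiction.
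\end{proof}

\begin{proposition}\label{prop:span}
The space $\MM(V)$ is spanned by the $[A;W]$ such that $A\perp W$ spans a space isometric to $V$ and $W$ has index at most $n-\rank A$.
\end{proposition}

\begin{proof}
We use (\ref{eq:coinv}) and stratify $V^n$ by orbits, following the method of \cite{Ra}. Let $Z_{d,i}$ be the set of $x$ with $\rank Q[x]=d$ and $\rank\OO x=d+i$. Order the pairs $(d,i)$ lexicographically. The union of the strata up to a given one is closed.

Every symmetric matrix of rank $d$ is equivalent to $\diag(T_A,0)$ for a unique class $A$, and each such orbit is open among the matrices of rank $d$. Accordingly, $Z_{d,i}$ is a disjoint union of open and closed subsets $Z_{A,i}$. Suppose $Z_{A,i}$ is not empty. Each of its points is $\Gamma$-equivalent to a point
\begin{equation}\label{eq:point}
(a,e_1,\dots,e_i,0,\dots,0),\qquad Q[a]=T_A,
\end{equation}
where $e_1,\dots,e_i$ is a basis of a totally isotropic subspace of $a^\perp$. By Witt's theorem, $Z_{A,i}$ is a single orbit of $O(V)\times\Gamma$. An invariant distribution on an orbit is zero or a multiple of a positive measure of full support, and is unique up to scalars. So the coinvariants of $S(Z_{A,i})$ are spanned by any nonzero nonnegative function.

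Taking coinvariants is right exact. It therefore suffices to find, for each nonempty $Z_{A,i}$, a function $\varphi\ge0$ in $S(V^n)^\Gamma$ with two properties:
\begin{enumerate}
\item[(i)] $\varphi$ is not zero on $Z_{A,i}$, but vanishes on the rest of $Z_{d,i}$ and on all earlier strata;
\item[(ii)] the class of $\varphi$ in $\MM(V)$ is a combination of the $[A;W]$ with $W$ of index at most $i$.
\end{enumerate}

Embed $A$ in $V$, and let $W_0$ be a standard lattice of depth $k(A)$ and index $0$ in $A^\perp$. It has at least $i$ hyperbolic planes. Take $e_1,\dots,e_i$ to be the first basis vectors of $i$ of them. Replacing these vectors by $\pi e_1,\dots,\pi e_i$ gives a standard sublattice $W_i$ of index $i$. The group $\GL_i(\OO)$ acts on these planes by isometries, so every lattice between $W_i$ and $W_0$ is standard of index at most $i$. Put $L=A\perp W_0$, $L'=\p A\perp W_i$ and
$$
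\varphi=\cha\{x:\,\OO x+L'=L\}.
$$
This function is nonzero at (\ref{eq:point}). If $\varphi(x)\ne0$, then $\rank\OO x\ge d+i$, because $L/L'\cong(\OO/\p)^{d+i}$. Also, the class of $Q[x]$ lies in $\iota_A(Y_A)$, by Lemma \ref{lem:reduction}(2). This proves (i).

Let $\chi$ be the characteristic function of the $x\in L^n$ whose projection generates $A$. By (\ref{eq:Moebius}),
$$
\varphi=\chi\varphi=\sum_{L'\subset M\subset L}\mu(L/M)\,\chi\varphi_M.
$$
A term is zero unless $M$ projects onto $A$. In that case $M=A_f+W$, with $f\in\Hom(A,W_0)$ and $W=M\cap W_0\supset W_i$. Let $g$ be the isometry of $L$ given by Lemma \ref{lem:graph}. Both $M$ and $A\perp W$ contain $\p L$, and $g\equiv1+f\pmod\p$. Hence $g(A\perp W)=M$, and $g$ preserves $\chi$. So $\chi\varphi_M$ is a translate of $\chi\varphi_{A\perp W}$, which is the function of $[A;W]$. This proves (ii).
\end{proof}

\begin{theorem}\label{theo:local}
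(1) \quad The elements of Proposition \ref{prop:span} form a basis of $\MM(V)$, and $\lambda$ is injective on $\MM(V)$.

(2) \quad Every sum (\ref{eq:rho}) satisfies $\lambda(\rho^+)=\lambda(\rho^-)$. Those of the given rank and determinant with $k=k(A)$ span the kernel of $\lambda$ on $\MM(V^+)\oplus\MM(V^-)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:independence} and \ref{prop:span}, we only have to solve (\ref{eq:Vandermonde}). For $A$ of rank $d$, it is a Vandermonde system of $n-d+1$ equations, with distinct nonzero nodes $\tau(W)$. It has no nonzero solution supported on at most $n-d+1$ lattices. This proves (1). On a set $J$ of $n-d+2$ lattices, the coefficients in (\ref{eq:rho}) give a solution, because a divided difference of order $n-d+1$ kills polynomials of degree at most $n-d$. Subtracting such solutions, we can shrink the support of any solution to at most $n-d+1$ lattices. So they span all solutions. Since $k(A)$ was arbitrary, (2) follows.
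\end{proof}

The injectivity in (1) is also a consequence of Rallis's theorem on coinvariants \cite{Ra}.

\subsection{Global matching}\label{sect:global}
Let $F$ be global again. Fix $m$, $\delta$, a finite set $S$ of primes and a sign $e_0$, and write $\MM_\p^\pm=\MM(V_\p^\pm)$.

\begin{proposition}\label{prop:global}
The kernel of $\bigotimes_{\p\in S}\lambda$ on $\bigoplus_{\prod e_\p=e_0}\bigotimes_{\p\in S}\MM_\p^{e_\p}$ is spanned by its elements of the form
\begin{equation}\label{eq:two}
\rho^+\otimes\sigma^e\otimes\xi-\rho^-\otimes\sigma^{-e}\otimes\xi.
\end{equation}
Here $\rho$ and $\sigma$ are sums (\ref{eq:rho}) at two different primes of $S$, and $\xi$ is a tensor product of lattices at the other primes of $S$.
\end{proposition}

\begin{proof}
For each $\p$, choose a basis $B_\p$ of $\lambda(\MM_\p^+)\cap\lambda(\MM_\p^-)$, and extend it to a basis of each $\lambda(\MM_\p^\pm)$. The union of these two bases is linearly independent. By Theorem \ref{theo:local}(1), they lift to bases of $\MM_\p^\pm$. So the kernel is spanned by the differences of two basis tensors with the same image. Two such tensors differ only in their signs $e_\p$, at an even number of primes where their factors come from $B_\p$. We can pass from one to the other by changing two signs at a time. Each step has the form (\ref{eq:two}), with $\rho$ and $\sigma$ in the local kernels. Since (\ref{eq:two}) is linear in each of $\rho$, $\sigma$ and $\xi$, Theorem \ref{theo:local}(2) finishes the proof.
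\end{proof}

\section{Definite lattices, representation numbers, and levels}\label{sect:definite}

{\bf Proof of Theorem \ref{theo:main}}: With $[O(V)]=O(V)(F)\backslash O(V)(\A_F)$, one has the usual formula (compare \cite[Section 4]{DY})
$$
r(L;T)=\frac1{\vol([O(V)])}\int_{[O(V)]}\sum_{x\in V^n,\ Q[x]=T}\ \prod_\p\varphi_{L_\p}(h_\p^{-1}x)\,dh.
$$
It is linear in $\varphi_{L_\p}$, so (1) follows from Lemma \ref{lem:Moebius}(2). The identities (2) occur only for $m\ge n+2$. They follow from Theorem \ref{theo:local}(2) and Proposition \ref{prop:converse}.

Conversely, let $\sum c_Lr(L)=0$. By Proposition \ref{prop:converse}, the part of $\sum c_L[L]$ of each determinant $\delta$ is killed by $\lambda_S$. Modulo the relations (1), this part is an element of $\bigoplus_{\prod e_\p=1}\bigotimes_{\p\in S}\MM_\p^{e_\p}$. By Proposition \ref{prop:global}, it is a combination of the relations (2). \qed

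\medskip
This proof also shows that (\ref{eq:tensor}) is equivalent to $\sum c_Lr(L)=0$ for all $m\ge n$.

To prove Theorem \ref{theo:level}, we return to the local notation of Section \ref{sect:matching}. Fix $l\ge1$, and assume that $V^+$ or $V^-$ contains a lattice $L_*$ of level dividing $\p^l$. Let $R^\pm$ be the span of the $\lambda(L)$ for the lattices $L\subset V^\pm$ of level dividing $\p^l$.

Let $P$ be the Siegel parabolic subgroup of $\Sp_{2n}$. Let $K_0(\p^l)\subset\Sp_{2n}(\OO)$ consist of the elements lying in $P$ modulo $\p^l$. It has the Iwahori factorization
$$
K_0(\p^l)=N(\OO)\,\Gamma\,N^-(\p^l),
$$
where $N$ and $N^-$ are the unipotent radicals of $P$ and of its opposite. A function $\varphi_L$ is fixed by $N(\OO)$ if $Q(L)\subset\OO$, and by $N^-(\p^l)$ if $\p^lQ(L^\sharp)\subset\OO$. So the inverse image of $K_0(\p^l)$ in the metaplectic group acts on $\varphi_{L_*}$ by a character $\eta$, trivial on these two subgroups. Such a character exists in every degree $n$. If $U$ is Witt equivalent to $V^+$ or $V^-$, the inverse image of $\Gamma$ acts on $S(U^n)$ by $\eta$ times the linear action. A superscript $\eta$ will denote the $\eta$-eigenspace.

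The following auxiliary lemma is a local version of known results on traces of theta series \cite{Ch}. The averaging in its proof is like that used for weight enumerators in \cite{NRS}.

\begin{lemma}\label{lem:level}
For such a space $U$, the eigenspace $S(U^n)^\eta$ is spanned by the $\varphi_L$ with $L$ of level dividing $\p^l$.
\end{lemma}

\begin{proof}
Let $\varphi\in S(U^n)^\eta$. Its Fourier transform is $\Gamma$-invariant and supported on $\{x:\,\p^lQ(\OO x)\subset\OO\}$. Apply Lemma \ref{lem:Moebius}(1) to it, with $L_0$ small. We find that $\varphi$ is a combination of functions $\varphi_L$ with $\p^lQ(L^\sharp)\subset\OO$. So it suffices to consider the projection of such a $\varphi_L$ to $S(U^n)^\eta$.

By the Iwahori factorization, this projection is the average over $N(\OO)$. It is therefore the characteristic function of $\bigcup M^n$, where $M$ runs over the maximal submodules of $L$ with $Q(M)\subset\OO$. These are lattices and are finite in number, since they all contain $\{v\in L\cap L^\sharp:\,Q(v)\in\OO\}$. By inclusion and exclusion the projection equals $\sum c_M\varphi_M$, where $M$ now runs over distinct integral lattices and the $c_M\ne0$ do not depend on $n$.

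Use this formula in degree $\dim U$. The function is fixed by $N^-(\p^l)$, so its Fourier transform vanishes at $x$ unless $\p^lQ(\OO x)\subset\OO$. This transform is a combination of the $\varphi_{M^\sharp}$ with nonzero coefficients. If $M$ is minimal, evaluation at a basis of $M^\sharp$ gives $\p^lQ(M^\sharp)\subset\OO$. Every other $M$ contains a minimal one, so all of them have level dividing $\p^l$.
\end{proof}

Let $R_n(U)$ be the space of sections $g\mapsto\omega(g)\varphi(0)$, $\varphi\in S(U^n)$. Both spaces $R_n(V^\pm)$ lie in the same degenerate principal series $I$, induced from $P$ at the point $s_0=(m-n-1)/2$. We call a double coset in $P(F)\backslash\Sp_{2n}(F)/K_0(\p^l)$ \emph{regular} if it supports a nonzero element of $I^\eta$. Thus $c_\p=\dim I^\eta$. If $m$ is even and the discriminant character is unramified, all double cosets are regular.

For $m\ge n+2$, let $V_0^\pm$ be the space of dimension $2n+2-m$ which is Witt equivalent to $V^\pm$. Put $R_n(V_0^\pm)=0$ if there is no such space. We quote the theorem of Kudla and Rallis \cite{KR}, due to Sweet for odd $m$ (see \cite[Section 5]{GQT}):
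\begin{equation}\label{eq:KR}
I=R_n(V^+)+R_n(V^-),\qquad I/R_n(V^\mp)\cong R_n(V_0^\pm).
\end{equation}

\begin{proposition}\label{prop:dimension}
Let $g(U,l)$ be the number of classes of lattices of level dividing $\p^l$ in $U$. Set it equal to $0$ if $l<0$ or if $U$ does not exist.

(1) \quad If $m\le n+1$, then $R^+\cap R^-=0$. The dimension of $R^\pm$ is $g(V^\pm,l)$ for $m\le n$, and $g(V^\pm,l)-g(V^\pm,l-2)$ for $m=n+1$.

(2) \quad If $m\ge n+2$, then $\dim(R^++R^-)=c_\p$ and $\dim R^\pm/(R^+\cap R^-)=g(V_0^\pm,l)$.

(3) \quad If $m\ge n+2$ and $\p\nmid2$, then $c_\p$ is the coefficient of $z^n$ in $(1+z)^{l-1}(1-z)^{-l-1}$.
\end{proposition}

\begin{proof}
(1) \quad By Theorem \ref{theo:local}, all relations come from the sums (\ref{eq:beta}). There are none for $m\le n$. For $m=n+1$ there is one sum $\beta(L)$ for each class $L$, with $L'=\p L$. These sums are linearly independent, since $L$ is the only term of largest volume in $\beta(L)$.

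Suppose that $\sum c_L\beta(L)$, with all $c_L\ne0$, involves only classes of level dividing $\p^l$. If some $L$ were not integral, one of largest volume among these could not cancel. If some $L$ had $\p^lQ((\p L)^\sharp)\not\subset\OO$, then for one of smallest volume among these the term $[\p L]$ could not cancel. So every $L$ satisfies $Q(L)\subset\OO$ and $\p^{l-2}Q(L^\sharp)\subset\OO$. Conversely, for such an $L$ all terms of $\beta(L)$ have level dividing $\p^l$. There are $g(V^\pm,l-2)$ such classes in $V^\pm$.

(2) \quad Taking $\eta$-eigenspaces is exact. So Lemma \ref{lem:level} identifies $R^\pm$ with $R_n(V^\pm)^\eta\subset I^\eta$. As $\dim V_0^\pm\le n$, the same lemma and Theorem \ref{theo:local}(1) give $\dim R_n(V_0^\pm)^\eta=g(V_0^\pm,l)$. Now use (\ref{eq:KR}).

(3) \quad A lattice of level dividing $\p^l$ is $A\perp W$, where the Jordan components of $A$ have scales among $\OO,\dots,\p^{l-2}$, and those of $W$ have scales $\p^{l-1}$ or $\p^l$. The classes of $A$ and $W$ are unique. The lattice $W$ is standard of depth $k=l-1$, and (\ref{eq:deep}) holds. The sum $[A;W]$ is $[A\perp W]$ plus lattices of smaller volume and of level dividing $\p^l$. So the $\lambda([A;W])$ span $R^++R^-$. They vanish if $\rank A>n$, by (\ref{eq:Moebius}). By Proposition \ref{prop:independence}, each $A$ of rank $d\le n$ contributes $n-d+1$ to the dimension. There are two unimodular lattices of each positive rank, so the number of $A$ of rank $d$ is the coefficient of $z^d$ in $((1+z)/(1-z))^{l-1}$. Summing over $d$ gives the claim.
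\end{proof}

{\bf Proof of Theorem \ref{theo:level}}: At $\p\nmid\n$ the lattices are integral and self-dual, so their class is determined by $\delta$. Let $e_0$ be the product of their Hasse invariants. By the remark following the proof of Theorem \ref{theo:main},
$$
\Theta(\n)\cong\sum_{\prod e_\p=e_0}\ \bigotimes_{\p\mid\n}R_\p^{e_\p}\ \subset\ \bigotimes_{\p\mid\n}(R_\p^++R_\p^-).
$$
For $m\le n+1$ the sum is direct. Expanding the products of the dimensions in Proposition \ref{prop:dimension}(1) gives the first two formulas.

For $m\ge n+2$, write $R_\p^\pm=C_\p\oplus D_\p^\pm$ with $C_\p=R_\p^+\cap R_\p^-$. The full tensor product has dimension $\prod c_\p$, and is the direct sum of the products of spaces $C_\p$, $D_\p^+$, $D_\p^-$. A summand with a factor $C_\p$ lies in $\Theta(\n)$, since the sign at that prime can be chosen freely. So the missing summands are exactly the $\bigotimes D_\p^{e_\p}$ with $\prod e_\p=-e_0$. By Proposition \ref{prop:dimension}(2), their total dimension is
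$$
\sum_{\prod e_\p=-e_0}\ \prod_{\p^l\|\n}g(V_{0,\p}^{e_\p},l).
$$
Hyperbolic planes can be cancelled from integral $\OO_\p$-lattices \cite[92:3, 93:14]{OM}. So adding $H^{m-n-1}$ at each $\p\mid\n$ shows that this number is $h(\n)$. \qed

\section{Indefinite lattices and Shimura varieties}\label{sect:Shimura}

Let $L\subset V$ be indefinite of rank $m\ge n+2$. Let $G=\SO(V)$, let $\A_f$ be the finite adeles of $F$, and let $K\subset G(\A_f)$ be the stabilizer of $\hat L=\prod L_\p$. Let $\D$ be the space of oriented negative planes in $V_{v_0}$. Equivalently, it is the space of isotropic lines $\C w\subset V_{v_0}\otimes\C$ with $(w,\bar w)<0$. The tautological line bundle has the metric $|(w,\bar w)|$, and $\Omega$ is the Chern form of its dual. It is a negative form. Put
\begin{align*}
X_L&=G(F)\backslash\D\times G(\A_f)/K,\\
Z_L(T)&=G(F)\backslash\{(x,z,g)\in V^n\times\D\times G(\A_f):\,Q[x]=T,\ z\perp x,\ x\in g\hat L^n\}/K.
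\end{align*}
We regard both as orbifolds, so in (\ref{eq:volume}) each component is weighted by the inverse of the order of its generic stabilizer. The ratio (\ref{eq:volume}) does not change if $K$ is replaced by an open subgroup.

The next statement is the geometric form of Siegel's formula; compare \cite[Section 4]{Ku}. We include a proof because we need the exact constant, with no condition on the Witt index.

\begin{proposition}\label{prop:volume}
The formula (\ref{eq:Siegel}) holds for indefinite $L$, with the same constant $C(T)$.
\end{proposition}

\begin{proof}
Let $Y$ be the variety of $x\in V^n$ with $Q[x]=T$. It has points at all real places. If $Y(F)$ is empty, both sides vanish by the Hasse--Minkowski theorem. Otherwise fix $x\in Y(F)$. Let $G_x=\SO(x^\perp)$ and $\D_x=\{z\in\D:\,z\perp x\}$. By Witt's theorem, $G$ is transitive on the rational points and on the adelic points of $Y$. Use Tamagawa measures on $G$ and $G_x$, factored so that the quotient measure on $Y$ is $dx/dT$, with $dx$ self-dual at every place for a fixed character of $\A_F/F$. Both groups have Tamagawa number $2$ \cite{We2}. For $m=n+2$ the group $G_x$ is an anisotropic torus, and products over primes are ordered by norm.

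The image of the measure of $G(F\otimes\R)$ on $\D$ is $\kappa|\Omega^{m-2}|$ for some $\kappa>0$. Define $\kappa_x$ in the same way for $G_x$ and $\D_x$. If $m=n+2$, then $\D_x$ consists of two points, and we put $\kappa_x=\frac12\vol(G_x(F\otimes\R))$. Unfolding gives
$$
\kappa\vol(K)\int_{X_L}|\Omega^{m-2}|=2,\qquad
\kappa_x\vol(K)\int_{Z_L(T)}|\Omega^{m-n-2}|=2\vol(Y(\A_f)\cap\hat L^n).
$$
Hence
\begin{equation}\label{eq:unfold}
r(L;T)=(-1)^n\frac{\kappa}{\kappa_x}\vol(Y(\A_f)\cap\hat L^n).
\end{equation}
The last volume is $\prod_\p|\lambda(L_\p)(T)|$ times a constant depending only on $F$, $m$ and $n$. Also $(-1)^n=\prod_\p\epsilon(L_\p)^n$. For a definite lattice, the same unfolding gives (\ref{eq:unfold}) without the sign and with $\vol(Y^c)$ in place of $\kappa/\kappa_x$. Here $Y^c$ is the set $Q[x]=T$ in the positive definite space of rank $m$ over $F\otimes\R$. So it remains to show that $\kappa/\kappa_x=\vol(Y^c)$.

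This is an instance of Hirzebruch's proportionality principle. Choose $z\in\D_x$, and replace $V_{v_0}$ by the positive definite real form $z^\perp\oplus\sqrt{-1}\,z$ of $V_{v_0}\otimes\C$, which still contains $x$. We obtain compact forms $G^c$ and $G_x^c$ of $G(F\otimes\R)$ and $G_x(F\otimes\R)$. The complexified volume forms define measures on them, with $G^c/G_x^c=Y^c$. The compact duals of $\D$ and $\D_x$ are the quadrics of isotropic lines in $V_{v_0}\otimes\C$ and in $x^\perp\otimes\C$. The stabilizers of $z$ are unchanged. At $z$, the Chern form of the compact metric on the dual tautological bundle is $-\Omega$. So $\vol(G^c)$ and $\vol(G_x^c)$ are $\kappa$ and $\kappa_x$ times the degrees of the two quadrics. Both degrees are $2$, and the claim follows.
\end{proof}

{\bf Proof of Theorem \ref{theo:Shimura}}: The identities follow from Theorem \ref{theo:local}, Theorem \ref{theo:Siegel} and Proposition \ref{prop:volume}.

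Conversely, let $\sum c_Lr(L)=0$, and let $S$ be large for the lattices that occur. Choose $\q\notin S$, and let $T_0=\diag(1,\dots,1,\pi)\in\Sym_n(F_\q)$. Each $L_\q$ is self-dual of rank at least $n+2$, so it represents $T_0$. The other space of the same dimension and determinant also represents $T_0$. Indeed, a complement of $T_0$ has dimension at least $2$ and determinant of odd valuation, so it exists with either Hasse invariant. Choose a lattice $L'_\q$ in that space which represents $T_0$.

On a small neighbourhood $\mathcal U$ of $T_0$ we have $\lambda(L_\q)=b_L\lambda(L'_\q)\ne0$, for a constant $b_L$. If $L$ is indefinite, replacing $L_\q$ by $L'_\q$ gives a definite genus $L'$. By (\ref{eq:Siegel}), $r(L;T)=b_Lr(L';T)$ for $T\in\mathcal U$. So (\ref{eq:limit}) holds for $L$ as well, for any set of primes containing $S\cup\{\q\}$, provided $f$ is supported in $\mathcal U$ at $\q$. The proof of Proposition \ref{prop:converse}, with $\q\notin S'$, now gives (\ref{eq:tensor}).

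There is no longer any condition on the product of the Hasse invariants. The kernel of a tensor product of linear maps is spanned by the tensors with one factor in a kernel. So Theorem \ref{theo:local}(2) completes the proof. \qed

\medskip
{\bf Proof of Theorem \ref{theo:quaternion}}: Over $\Z_p$, the standard lattices of depth $0$, rank $4$ and square determinant are
$$
H\perp H,\qquad H\perp H(p),\qquad H(p)\perp H(p),\qquad E\perp E(p).
$$
They are $M_2(\Z_p)$, the Eichler order of conductor $p$, the lattice $M_2(\Z_p)$ with its form scaled by $p$, and the maximal order of the division algebra. Their numbers $\tau$ are proportional to $1$, $p^{-1}$, $p^{-2}$ and $-p^{-1}$. For $j=0,1,2$ one checks that
$$
(p-1)^2(-p)^{-j}=2-(p+1)^2p^{-j}+2p^2\cdot p^{-2j}.
$$
So for $n=2$ and $A=0$, the sum (\ref{eq:rho}) is a nonzero multiple of
$$
(p-1)^2[E\perp E(p)]-2[H\perp H]+(p+1)^2[H\perp H(p)]-2p^2[H(p)\perp H(p)].
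$$
At a prime $\ell\ne p$, the order $\OO_D(N)_\ell$ has a unit of reduced norm $p$, so scaling its form by $p$ does not change its class. Hence the genus with $H(p)\perp H(p)$ at $p$ and $\OO_D(N)_\ell$ elsewhere is that of $\OO_D(N)$ scaled by $p$. Its function is $r_{D,N}(T/p)$. Theorem \ref{theo:Shimura} now gives the formula in (1). It follows that $s^q_{Dp,N}$ and $s^p_{Dq,N}$ both equal $r_{Dpq,N}$.

For $n=3,4$ and $m=4$ there are no sums (\ref{eq:rho}). By Theorem \ref{theo:main}, every relation is then a sum of relations each involving a single quadratic space. This proves (2). \qed

\medskip
For $n=1$, the first, second and fourth of these lattices give in the same way
$$
(p-1)[E\perp E(p)]+2[H\perp H]-(p+1)[H\perp H(p)].
$$
This is the local matching of \cite[Proposition 3.1(1)]{DY}, and Theorem \ref{theo:main}(2) turns it into (\ref{eq:DY}).

\end{document}
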